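\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_{\mathbf{k}}}

\title[Extremal graphs for the Erd\H{o}s--Rothschild problem]{Extremal graphs for the Erd\H{o}s--Rothschild problem are complete multipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\geq 2$ and $k_1,\dots,k_s\geq 3$, and let $G$ have, among all $n$-vertex graphs, the largest number of $s$-edge-colorings with no copy of $K_{k_i}$ in color $i$, for any $i$.
For every $n$, we prove that $G$ is complete multipartite.
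The same holds when any one color pattern of a clique is forbidden, which confirms a conjecture of Benevides, Hoppen and Sampaio.
Furthermore, for an arbitrary finite family of forbidden colored cliques the conclusion holds when $n$ is large, although it may fail when $n$ is small.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph and let $s\geq 2$ be an integer.
A \emph{coloring} of $G$ is a map from $E(G)$ to $[s]=\{1,\dots,s\}$.
Throughout the paper, $\X$ is a family of colored complete graphs, each with at least three vertices.
A coloring is \emph{valid} if it contains no color-preserving copy of a member of $\X$.
We write $F(G,\X)$ for the number of valid colorings of $G$ and put
\begin{equation}\label{eq:def}
F(n,\X)=\max\{F(G,\X)\colon |V(G)|=n\}.
\end{equation}
The graphs attaining the maximum in~\eqref{eq:def} are called \emph{$\X$-extremal}.

Two kinds of families have received the most attention.
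Given $\mathbf{k}=(k_1,\dots,k_s)$ with all $k_i\geq 3$, the family $\M$ consists of one copy of $K_{k_i}$ in color $i$ for each $i\in[s]$.
Given a \emph{pattern} $P$ of $K_k$, that is, a partition of $E(K_k)$ into at most $s$ classes, the family $\X_P$ consists of the colorings of $K_k$ whose color classes are the classes of $P$.

The study of $F(n,\M)$ goes back to a 1974 question of Erd\H{o}s and Rothschild~\cite{Er74}.
For large $n$ and $k_1=\dots=k_s=k$, the extremal graphs are known when $s\in\{2,3\}$~\cite{ABKS04,Yu96} and when $(k,s)$ is $(3,4)$, $(4,4)$, $(3,6)$ or $(3,7)$~\cite{Bo19,PiSt24,PiYi12}.
All of them are complete multipartite.
Pikhurko, Staden and Yilma~\cite{PSY17} showed that, for all $\mathbf{k}$ and $n$, \emph{some} $\M$-extremal graph is complete multipartite.
Pikhurko and Staden~\cite{PiSt24} later proved that \emph{every} large extremal graph has this form if $\mathbf{k}=(k+1,k)$, or if the solutions of an associated optimization problem have what they call the strong extension property.
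Whether this holds in general has remained open (see~\cite[Section~1.1]{GPPS25}), even for triangles, five colors and large $n$.

Non-monochromatic cliques were first considered by Balogh~\cite{Ba06}.
Let $T_0$ be the pattern of $K_3$ with two classes, and let $P_2$ be the pattern of $K_4$ whose classes are a path with two edges and its complement.
Benevides, Hoppen and Sampaio obtained the following result.

\begin{theorem}[{\cite[Theorem~1.2]{BHS17}}]\label{thm:BHS}
Let $s\geq 2$ and $k\geq 3$, and let $P$ be a pattern of $K_k$ with at least two classes.
Suppose that $P\neq T_0$, and that $P\neq P_2$ if $s=2$.
Then every $\X_P$-extremal graph is complete multipartite.
\end{theorem}

They conjectured that the conclusion holds for every pattern of a clique, including the monochromatic one.
Gupta, Pehova, Powierski and Staden~\cite{GPPS25} completed the non-monochromatic case for large $n$.
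They also reached the same conclusion, again for large $n$, for families of colorings of $K_k$ that satisfy a strong form of the extension property.

We settle the question in full.
In Theorem~\ref{thm:main} we prove that, for every $\mathbf{k}$, every pattern $P$ and \emph{every} $n$, all $\M$-extremal graphs and all $\X_P$-extremal graphs on $n$ vertices are complete multipartite.
In Theorem~\ref{thm:general} we prove the same for \emph{every} finite family $\X$ when $n$ is large, with no extension hypothesis.
In this generality the restriction on $n$ is necessary (see Proposition~\ref{prop:example}).

Our starting point is the combination of Zykov symmetrization~\cite{Zy49} with the equality case of H\"older's inequality.
Botler, Hoppen and Mota~\cite{BHM21} used it to count orientations, following~\cite{BHS17}, and a similar symmetrization appears in~\cite{PSY17}.
In~\cite{BHS17,BHM21}, an extremal graph that is not complete multipartite yields an identity between numbers of extensions, and the identity is refuted with an explicit coloring or orientation.
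For monochromatic cliques no such coloring is at hand, since the graph might contain cliques whose order is close to the Ramsey number.
We instead apply the equality case a second time, to the identity itself.
This shows that the number of colors available for an edge is unchanged when a neighboring edge is recolored, and the required coloring can then be reached one step at a time.

Section~\ref{sec:obstruction} contains this reduction, for an arbitrary family $\X$.
We treat monochromatic cliques and patterns in Section~\ref{sec:mono} and general families in Section~\ref{sec:general}.
Some open problems are collected in Section~\ref{sec:open}.

\section{Extremal graphs that are not complete multipartite}\label{sec:obstruction}

Fix a family $\X$ and write $F(G)$ for $F(G,\X)$.
We often use the fact that the validity of a coloring depends only on which colored cliques occur in it.
Edgeless graphs count as complete multipartite, so a graph fails to be complete multipartite exactly when some three of its vertices span a single edge.
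\emph{Twins} are non-adjacent vertices with equal neighborhoods.

We need the equality case of H\"older's inequality in the following form.
It holds because $mx^{m-1}y<(m-1)x^m+y^m$ for distinct $x,y\geq 0$.

\begin{fact}\label{fact:holder}
Let $m\geq 2$ and let $(x_i)$ and $(y_i)$ be nonnegative vectors with the same finite index set.
If $\sum_i x_i^{m-1}y_i\geq\max\{\sum_i x_i^m,\sum_i y_i^m\}$, then $x_i=y_i$ for all $i$.
\end{fact}

The next lemma is proved in~\cite{BHS17} for patterns and in~\cite{BHM21} for tournaments.
We repeat the argument, since we need it for arbitrary families.

\begin{lemma}\label{lem:sym}
Let $G$ be an $\X$-extremal graph.
\begin{enumerate}[(a)]
\item If $u$ and $v$ are distinct and non-adjacent, then each valid coloring of $G-\{u,v\}$ has equally many valid extensions to $G-v$ and to $G-u$.
Moreover, replacing $v$ with a twin of $u$ gives an $\X$-extremal graph.
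\item If $vw$ is the only edge spanned by three vertices $u,v,w$, then $G-vw$ is $\X$-extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $H=G-\{u,v\}$.
Given a valid coloring $\chi$ of $H$ and a vertex $x\notin V(H)$, let $c_x(\chi)$ be the number of valid extensions of $\chi$ to $G[V(H)\cup\{x\}]$.
Then $F(G)=\sum_\chi c_u(\chi)c_v(\chi)$.
The two graphs obtained by replacing one of $u,v$ with a twin of the other have $\sum_\chi c_u(\chi)^2$ and $\sum_\chi c_v(\chi)^2$ valid colorings.
Both numbers are at most $F(G)$, so $c_u=c_v$ by Fact~\ref{fact:holder}.
This proves (a).

For (b), define $c_x$ in the same way with $H=G-\{u,v,w\}$.
Once $\chi$ has been extended to $w$, it extends to $u$ in $c_u(\chi)$ ways, and hence, by (a), it also extends to $v$ in $c_u(\chi)$ ways.
Thus $F(G)=\sum_\chi c_u(\chi)^2c_w(\chi)$.
Attaching to $H$ three pairwise non-adjacent copies of $u$, or of $w$, shows that $\sum_\chi c_u(\chi)^3$ and $\sum_\chi c_w(\chi)^3$ are at most $F(G)$.
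Fact~\ref{fact:holder} gives $c_w=c_u$, and by symmetry $c_v=c_u$.
Therefore $F(G-vw)=\sum_\chi c_u(\chi)c_v(\chi)c_w(\chi)=F(G)$.
\end{proof}

Let $\chi$ be a valid coloring of a graph $H$ and let $f\colon V(H)\to[s]$.
To \emph{add a vertex of type $f$} is to add a new vertex and join it to each $x\in V(H)$ by an edge of color $f(x)$.
Let $\Omega(\chi)$ be the set of maps $f$ for which the result is valid.
For $f,g\in\Omega(\chi)$, possibly equal, add one vertex of type $f$ and one of type $g$, and join them by an edge.
The \emph{list} $L_\chi(f,g)=L_\chi(g,f)$ is the set of colors for this edge that give a valid coloring.

We take $[d]$ as the vertex set of $K_d$.
Let $N$ be a complete $d$-partite graph with parts $V_1,\dots,V_d$.
Given a coloring $\psi$ of $K_d$, let $\hat\psi$ be the coloring of $N$ that uses $\psi(ij)$ on all edges between $V_i$ and $V_j$.
Given $f\colon[d]\to[s]$, let $\hat f$ be the map equal to $f(i)$ on $V_i$.
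A \emph{transversal} is a set $Z$ consisting of one vertex from each part.
We regard the restriction $f_Z$ of a map $f\colon V(N)\to[s]$ to $Z$ as a map on $[d]$.
Every clique of $N$ lies in a transversal, which gives the following.

\begin{fact}\label{fact:blowup}
If $\psi$ is a valid coloring of $K_d$, then $\hat\psi$ is valid.
A map $f$ lies in $\Omega(\hat\psi)$ if and only if $f_Z\in\Omega(\psi)$ for every transversal $Z$, and
\[
L_{\hat\psi}(f,g)=\bigcap_Z L_\psi(f_Z,g_Z)\qquad\text{for all }f,g\in\Omega(\hat\psi).
\]
\end{fact}

For $j\in[d]$ and $g\in\Omega(\psi)$, let $\psi^{j,g}$ be obtained from $\psi$ by recoloring each edge $ij$ with $g(i)$.
For $f\colon[d]\to[s]$ and $\alpha\in[s]$, let $f^{j,\alpha}$ be obtained from $f$ by setting its value at $j$ to $\alpha$.
Adding vertices of types $f$ and $g$ and then deleting $j$ gives the next observation.

\begin{fact}\label{fact:replace}
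Let $\psi$ be a valid coloring of $K_d$, let $f,g\in\Omega(\psi)$ and let $j\in[d]$.
Then $\psi^{j,g}$ is valid, and $f^{j,\alpha}\in\Omega(\psi^{j,g})$ for every $\alpha\in L_\psi(f,g)$.
\end{fact}

A complete $d$-partite graph $N$, with $d\geq1$, is an \emph{obstruction} for $\X$ if it has the following three properties.
\begin{enumerate}
\item[(O1)] For every valid coloring $\chi$ of $N$ and every $f\in\Omega(\chi)$,
\[
\sum_{g\in\Omega(\chi)}|L_\chi(f,g)|=|\Omega(\chi)|.
\]
\item[(O2)] Every part of $N$ has at least two vertices.
\item[(O3)] There are a valid coloring $\psi$ of $K_d$ and $f,g\in\Omega(\psi)$ with $|L_\psi(f,g)|\geq2$.
\end{enumerate}
Property (O1) is the identity of~\cite{BHS17,BHM21} mentioned in the introduction.
We get the other two by choosing a minimal counterexample.

\begin{lemma}\label{lem:reduction}
If some $n$-vertex $\X$-extremal graph is not complete multipartite, then $\X$ has an obstruction with $n-3$ vertices.
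\end{lemma}

\begin{proof}
Let $G$ be such a graph with as few edges as possible, and let $u,v,w$ be three vertices spanning only the edge $vw$.
By Lemma~\ref{lem:sym}(b) and minimality, $G-vw$ is extremal and complete multipartite.
Let $A$ be its part containing $u$, $v$ and $w$, and put $N=G-A$.
The graph $N$ has at least one vertex, as otherwise $F(G)=s$ and $F(G-vw)=1$.
So $N$ is complete $d$-partite for some $d\geq1$.

Let $\chi$ be a valid coloring of $N$ and let $f\in\Omega(\chi)$.
Giving type $f$ to all vertices of $A\setminus\{u,v\}$ produces a valid coloring of $G-\{u,v\}$.
It extends to $u$ in $|\Omega(\chi)|$ ways and to $v$ in $\sum_g|L_\chi(f,g)|$ ways.
Hence (O1) follows from Lemma~\ref{lem:sym}(a).

For $x\in V(N)$, the vertices $u,v,w$ still span a single edge in $G-vx$.
By minimality,
\begin{equation}\label{eq:minimal}
F(G-vx)<F(G).
\end{equation}
Suppose that $\{x\}$ is a part of $N$, and let $W=V(N)\cup\{w\}$ be the neighborhood of $v$.
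Then $W\setminus\{x\}$ induces a copy of $N$, and $x$ is adjacent to all its vertices.
Fix a valid coloring of $G-v$ and apply (O1) to this copy, with $f$ the type of $x$.
It shows that there are as many valid ways to color the edges from $v$ to $W$ as to color only those from $v$ to $W\setminus\{x\}$.
Thus $F(G)=F(G-vx)$, contrary to~\eqref{eq:minimal}.
This proves (O2).

Fix any $x\in V(N)$.
By~\eqref{eq:minimal}, two valid colorings of $G$ differ exactly on $vx$.
Restricting them to a copy of $K_{d+2}$ that contains $vx$, we obtain (O3).

Finally, suppose that $A$ has a fourth vertex.
Replacing it with a twin of $w$ gives an extremal graph in which $v$ has two neighbors in $A$ and $u$ has none.
In this graph, the argument for (O1) gives $\sum_g|L_\chi(f,g)|^2=|\Omega(\chi)|$ for all $\chi$ and $f$.
Together with (O1), this implies $\sum_g(|L_\chi(f,g)|-1)^2=0$.
So all lists have size one, which contradicts (O3) and Fact~\ref{fact:blowup}.
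Hence $|A|=3$.
\end{proof}

We now apply Fact~\ref{fact:holder} inside a part of an obstruction $N$.
Let $V$ be a part of $N$, put $m=|V|$, and let $\sigma$ be a valid coloring of $N-V$.
(If $d=1$, then $\Omega(\sigma)$ consists of the empty map.)
For $f,g\in\Omega(\sigma)$, write
\[
b(f,g)=|L_\sigma(f,g)|\qquad\text{and}\qquad\Lambda(f)=\{h\in\Omega(\sigma)\colon b(f,h)\geq1\}.
\]
Given $f,g,h\in\Omega(\sigma)$, add to $N-V$ three mutually adjacent vertices of these types.
Let
\[
R(f,g,h)\subseteq L_\sigma(f,g)\times L_\sigma(f,h)\times L_\sigma(g,h)
\]
be the set of colorings of the triangle they span for which the whole coloring is valid.
Put
\[
\theta(f,g,h)=\frac{|R(f,g,h)|}{b(f,g)\,b(f,h)\,b(g,h)}\in[0,1],
\]
with $\theta(f,g,h)=0$ if the denominator vanishes.
Note that $\theta$ is symmetric in its arguments.

\begin{lemma}\label{lem:theta}
With this notation, the following hold for all $f,g,h\in\Omega(\sigma)$.
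\begin{enumerate}[(a)]
\item For every $\alpha\in L_\sigma(f,g)$ and $\beta\in L_\sigma(f,h)$, there are exactly $\theta(f,g,h)\,b(g,h)$ colors $\gamma$ with $(\alpha,\beta,\gamma)\in R(f,g,h)$.
In particular, $\theta(f,g,h)\,b(g,h)\in\{0,1,\dots,s\}$.
\item For all $h_1,\dots,h_m\in\Lambda(f)$,
\[
\sum_{g\in\Omega(\sigma)}b(f,g)\prod_{i=1}^m\theta(f,g,h_i)\,b(g,h_i)=\sum_{g\in\Omega(\sigma)}\prod_{i=1}^m b(g,h_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f$, and let $p(g,\alpha;h,\beta)$ be the number of colors $\gamma$ with $(\alpha,\beta,\gamma)\in R(f,g,h)$.
Take $h_i\in\Lambda(f)$ and $\beta_i\in L_\sigma(f,h_i)$ for $i\in[m]$.
Giving the vertices of $V$ the types $h_1,\dots,h_m$ extends $\sigma$ to a valid coloring $\chi$ of $N$.
The values $\beta_1,\dots,\beta_m$ extend $f$ to an element of $\Omega(\chi)$.
In general, an element of $\Omega(\chi)$ consists of some $g\in\Omega(\sigma)$ and of one color from each list $L_\sigma(g,h_i)$.
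Since $V$ is independent, (O1) reads
\begin{equation}\label{eq:expanded}
\sum_{g\in\Omega(\sigma)}\ \sum_{\alpha\in L_\sigma(f,g)}\ \prod_{i=1}^m p(g,\alpha;h_i,\beta_i)=\sum_{g\in\Omega(\sigma)}\prod_{i=1}^m b(g,h_i).
\end{equation}

Let $\beta,\beta'\in L_\sigma(f,h)$ and take $h_1=\dots=h_m=h$.
The right-hand side of~\eqref{eq:expanded} does not depend on the $\beta_i$.
So the left-hand side is the same for $(\beta,\dots,\beta)$, for $(\beta',\dots,\beta')$ and for $(\beta,\dots,\beta,\beta')$.
As $m\geq2$ by (O2), Fact~\ref{fact:holder} applies to vectors indexed by the pairs $(g,\alpha)$ and gives $p(g,\alpha;h,\beta)=p(g,\alpha;h,\beta')$.
Thus $p(g,\alpha;h,\beta)$ does not depend on $\beta$.
It equals $p(h,\beta;g,\alpha)$, so it does not depend on $\alpha$ either.
Summing over $\alpha$ and $\beta$ shows that its value is $\theta(f,g,h)\,b(g,h)$.
This proves (a), and (b) follows from~\eqref{eq:expanded}.
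\end{proof}

\begin{corollary}\label{cor:lists}
Suppose that $\X$ has an obstruction with $d$ parts.
Let $\psi$ be a valid coloring of $K_d$ and let $f\in\Omega(\psi)$.
\begin{enumerate}[(a)]
\item If $f'\in\Omega(\psi)$ differs from $f$ at exactly one vertex, then $|L_\psi(f,g)|=|L_\psi(f',g)|$ for every $g\in\Omega(\psi)$.
\item If $L_\psi(f,f)=\emptyset$, then $|L_\psi(f,g)|\geq2$ for some $g\in\Omega(\psi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $f$ and $f'$ differ at $j$.
Let $\sigma$, $f_0$ and $g_0$ be the restrictions of $\hat\psi$, $\hat f$ and $\hat g$ to $N-V_j$, and let $h_0\in\Omega(\sigma)$ be the common type of the vertices of $V_j$ under $\hat\psi$.
Then $f(j),f'(j)\in L_\sigma(h_0,f_0)$ and $g(j)\in L_\sigma(h_0,g_0)$.
By Lemma~\ref{lem:theta}(a), both lists have size $\theta(h_0,f_0,g_0)\,b(f_0,g_0)$.

For (b), note that $L_{\hat\psi}(\hat f,\hat f)=\emptyset$.
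By (O1), some $h\in\Omega(\hat\psi)$ satisfies $|L_{\hat\psi}(\hat f,h)|\geq2$.
By Fact~\ref{fact:blowup}, we may take $g=h_Z$ for any transversal $Z$.
\end{proof}

\section{Avoiding monochromatic cliques and color patterns}\label{sec:mono}

We begin with $\X=\M$.
Here a color $i$ belongs to $L_\chi(f,g)$ if and only if $f^{-1}(i)\cap g^{-1}(i)$ contains no copy of $K_{k_i-2}$ in color $i$, where a single vertex counts as a copy of $K_1$ in every color.
Our first lemma says that an obstruction forbids adjacent vertices of the same type.

\begin{lemma}\label{lem:twins}
Suppose that $\M$ has an obstruction with $d$ parts.
Then $L_\psi(f,f)=\emptyset$ for every valid coloring $\psi$ of $K_d$ and every $f\in\Omega(\psi)$.
\end{lemma}

\begin{proof}
Let $f,f',g\in\Omega(\psi)$, where $f$ and $f'$ differ only at $j$.
For $i\neq g(j)$ we have $f^{-1}(i)\cap g^{-1}(i)=(f')^{-1}(i)\cap g^{-1}(i)$.
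So the lists $L_\psi(f,g)$ and $L_\psi(f',g)$ can differ only in the color $g(j)$.
They have the same size by Corollary~\ref{cor:lists}(a), and hence
\begin{equation}\label{eq:same}
L_\psi(f,g)=L_\psi(f',g).
\end{equation}

Suppose that a color $i$ lies in $L_\psi(f,f)$ for some $f\in\Omega(\psi)$, and choose such an $f$ with $|f^{-1}(i)|$ maximum.
Assume that $f(j)\neq i$ for some $j$, and put $f'=f^{j,i}$.
Since $f^{-1}(i)$ contains no $K_{k_i-2}$ in color $i$, the set $(f')^{-1}(i)$ contains no $K_{k_i-1}$ in color $i$.
Therefore $f'\in\Omega(\psi)$.
Two applications of~\eqref{eq:same} give $i\in L_\psi(f,f)=L_\psi(f',f)=L_\psi(f',f')$, contrary to the choice of $f$.

Thus $f$ is constant and equal to $i$.
It follows that neither $\psi$ nor $\hat\psi$ contains a $K_{k_i-2}$ in color $i$, so $i\in L_{\hat\psi}(\hat f,g)$ for every $g\in\Omega(\hat\psi)$.
Moreover, $L_{\hat\psi}(\hat f,\hat f)=[s]$, because $f$ uses no other color.
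As $s\geq2$, this contradicts (O1).
\end{proof}

Next we consider the two patterns that are excluded from Theorem~\ref{thm:BHS}.

\begin{lemma}\label{lem:patterns}
If $P\in\{T_0,P_2\}$, then $\X_P$ has no obstruction.
\end{lemma}

\begin{proof}
Suppose that $N$ is an obstruction with $d$ parts.
First let $P=P_2$.
If $d=1$, then adding two vertices to $N$ creates no $K_4$, so all lists equal $[s]$ and (O1) fails.
If $d\geq2$, let $\psi$ and $f$ be constant and equal to $1$, and let $f'=f^{1,2}$.
A coloring in which at most one edge has a color other than $1$ is valid.
Hence $f,f'\in\Omega(\psi)$ and $L_\psi(f,f)=[s]$.
However, $2\notin L_\psi(f',f)$, which contradicts Corollary~\ref{cor:lists}(a).

Now let $P=T_0$, so that a coloring is valid when each triangle uses one or three colors.
If $f(j)\in L_\psi(f,g)$ for some $j$, then $g(j)=f(j)$, and no other color lies in the list.
Therefore,
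\begin{equation}\label{eq:fresh}
|L_\psi(f,g)|\geq2\quad\text{implies}\quad L_\psi(f,g)\cap f([d])=\emptyset.
\end{equation}
If $d=1$, then $|L_\psi(f,g)|$ equals $1$ when $f=g$ and $s-2$ otherwise.
Corollary~\ref{cor:lists}(a) gives $s-2=1$, and (O3) fails.

So assume that $d\geq2$.
Choose a valid coloring $\psi$ of $K_d$ and $f\in\Omega(\psi)$ so that $f$ takes as many values as possible.
By (O3), \eqref{eq:fresh} and Fact~\ref{fact:replace}, it takes at least two.
Hence $L_\psi(f,f)=\emptyset$, and Corollary~\ref{cor:lists}(b) gives $g$ with $|L_\psi(f,g)|\geq2$.
If some value $f(j)$ were repeated, then for $\alpha\in L_\psi(f,g)$ the map $f^{j,\alpha}\in\Omega(\psi^{j,g})$ would take more values than $f$.
Thus $f$ is injective, and~\eqref{eq:fresh} gives $s\geq d+2$.

We can now define a new coloring and new maps.
Let $\psi$ be constant and equal to $s$, let $f(j)=j$ for $j\in[d]$, let $g$ be a permutation of $[d]$ with no fixed point, and let $f'=f^{1,d+1}$.
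All three maps are injective and avoid the color $s$, so they lie in $\Omega(\psi)$.
But $L_\psi(f,g)=[s]\setminus[d]$ and $L_\psi(f',g)=[s]\setminus[d+1]$, contrary to Corollary~\ref{cor:lists}(a).
\end{proof}

\subsection{Proof of the main result}

We are ready to state and prove our main theorem.

\begin{theorem}\label{thm:main}
Let $s\geq2$ and $n\geq1$.
\begin{enumerate}[(a)]
\item For all $k_1,\dots,k_s\geq3$, every $n$-vertex $\M$-extremal graph is complete multipartite.
\item For every $k\geq3$ and every pattern $P$ of $K_k$, every $n$-vertex $\X_P$-extremal graph is complete multipartite.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a) fails.
By Lemma~\ref{lem:reduction}, the family $\M$ has an obstruction, say with $d$ parts.
Choose a valid coloring $\psi$ of $K_d$ and $f\in\Omega(\psi)$ with $|f^{-1}(1)|$ minimum; such pairs exist by (O3).
Lemma~\ref{lem:twins} gives $L_\psi(f,f)=\emptyset$.
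In particular $1\notin L_\psi(f,f)$, so $f(j)=1$ for some $j$.
By Corollary~\ref{cor:lists}(b), there is $g\in\Omega(\psi)$ such that $L_\psi(f,g)$ contains a color $\alpha\neq1$.
By Fact~\ref{fact:replace}, the map $f^{j,\alpha}$ lies in $\Omega(\psi^{j,g})$.
It takes the value $1$ fewer times than $f$, a contradiction.

In (b), the monochromatic pattern is covered by (a).
The patterns $T_0$ and $P_2$ are covered by Lemmas~\ref{lem:reduction} and~\ref{lem:patterns}, and all others by Theorem~\ref{thm:BHS}.
\end{proof}

\section{Avoiding arbitrary colored cliques}\label{sec:general}

In this section $k\geq3$, and $\X$ is any family whose members have at most $k$ vertices.
Obstructions may now exist, but we show that their size is bounded in terms of $s$ and $k$.
We first bound the number of parts.
Put $q=sk$, and let $r$ be the least integer such that every $s$-coloring of $K_r$ contains a monochromatic $K_q$.
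It exists by Ramsey's theorem.

\begin{lemma}\label{lem:parts}
Every obstruction for $\X$ has at most $r+sq$ parts.
\end{lemma}

\begin{proof}
Suppose that $N$ is an obstruction with $d>r+sq$ parts.

\begin{claim}\label{cl:module}
In a valid coloring of a complete graph, each vertex outside a monochromatic copy of $K_q$ sends a single color to that copy.
\end{claim}

Let $Q$ be such a copy, of color $\gamma$, and let $y$ be a vertex outside it.
Then $y$ sends some color $\beta$ to at least $k$ vertices of $Q$.
Suppose that it also sends a color $\alpha\neq\beta$ to $Q$.
On $N$, let $\chi$ and $f$ be constant and equal to $\gamma$, and let $g_0$ be constant and equal to $\beta$.
Add vertices of types $f$ and $g_0$, joined in color $\alpha$ or $\beta$.
Every colored clique with at most $k$ vertices in the result also occurs in $Q\cup\{y\}$.
So $\chi$ is valid, $f,g_0\in\Omega(\chi)$ and $\alpha,\beta\in L_\chi(f,g_0)$.

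Now let $g\in\Omega(\chi)$ be arbitrary.
As $d\geq sk$, there are $k$ vertices in distinct parts on which $g$ has the same value $\delta$.
Add $w$ of type $f$ and $v$ of type $g$, joined in color $\delta$.
A clique with at most $k$ vertices that contains $w$ misses the part of one of these $k$ vertices, and that vertex can replace $w$ without changing any color.
Hence $\delta\in L_\chi(f,g)$.
Thus all lists $L_\chi(f,g)$ are nonempty and one has at least two elements.
This contradicts (O1) and proves the claim.

\smallskip
For a valid coloring $\psi$ of $K_d$, put $c(\psi)=|\Omega(\hat\psi)|$.
Call $j\in[d]$ \emph{redundant} if it lies in a monochromatic $K_q$ of $\psi$.
Any $r$ vertices include a redundant one.
Let $j$ be redundant and let $g\in\Omega(\psi)$.
By Claim~\ref{cl:module}, each $h\in\Omega(\hat\psi)$ is determined by its values outside $V_j$.
Overwrite the values of $h$ on $V_j$ with arbitrary colors from $L_{\hat\psi}(h,\hat g)$.
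By Facts~\ref{fact:blowup} and~\ref{fact:replace}, the resulting map is counted by $c(\psi^{j,g})$.
Using (O1), we obtain
\begin{equation}\label{eq:potential}
c(\psi^{j,g})\geq\sum_{h\in\Omega(\hat\psi)}|L_{\hat\psi}(h,\hat g)|^{|V_j|}\geq\sum_{h\in\Omega(\hat\psi)}|L_{\hat\psi}(h,\hat g)|=c(\psi).
\end{equation}
By (O2), the second inequality is strict if one of these lists has at least two elements.

Call $\psi$ \emph{loose} if two maps in $\Omega(\psi)$ differ at exactly one vertex.
By Fact~\ref{fact:replace}, if $|L_\psi(f,g)|\geq2$ for some $f$, then $\psi^{j,g}$ is loose for every $j$.
So loose colorings exist by (O3).
Call $\psi$ \emph{optimal} if it maximizes $c(\psi)$ among the loose colorings.

\begin{claim}\label{cl:single}
If $\psi$ is optimal, then $|L_{\hat\psi}(f,g)|=1$ for all $f,g\in\Omega(\hat\psi)$.
\end{claim}

Otherwise, by (O1), one of these lists has at least two elements.
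Restricting to a transversal, we find $f,g\in\Omega(\psi)$ with $|L_\psi(f,g)|\geq2$.
For a redundant $j$, the coloring $\psi^{j,g}$ is loose and~\eqref{eq:potential} gives $c(\psi^{j,g})>c(\psi)$.
This contradiction proves the claim.

\smallskip
Let $\psi$ be optimal and let $f,f'\in\Omega(\psi)$ differ exactly at $x\in[d]$.
Let $h$ be obtained from $\hat f$ by giving the value $f'(x)$ to one vertex of $V_x$.
By Fact~\ref{fact:blowup} and (O2), we have $h\in\Omega(\hat\psi)$ and
\[
L_{\hat\psi}(h,\hat f)=L_\psi(f,f)\cap L_\psi(f',f).
\]
By Claim~\ref{cl:single}, this set contains a color $\gamma$.
For a redundant $j\neq x$, consider the step
\[
(\psi,f,f')\longmapsto\bigl(\psi^{j,f},\,f^{j,\gamma},\,(f')^{j,\gamma}\bigr).
\]
The two new maps lie in $\Omega(\psi^{j,f})$ and again differ exactly at $x$, where their values are unchanged.
By~\eqref{eq:potential}, the new coloring is again optimal.

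Since $d>r+sq$, we can perform this step $sq$ times with distinct vertices $j_1,\dots,j_{sq}$, all different from $x$.
Let $\gamma_1,\dots,\gamma_{sq}$ be the colors used.
In the final coloring, the edge $j_tj_{t'}$ has color $\gamma_t$ whenever $t<t'$, and every edge $j_tx$ has color $f(x)$.
Add a vertex $w$ whose type is the final version of $f'$.
The result is valid, each edge $wj_t$ has color $\gamma_t$, and $wx$ has color $f'(x)\neq f(x)$.
Some $q-1$ of the colors $\gamma_t$ are equal.
The corresponding vertices $j_t$, together with $w$, form a monochromatic $K_q$ to which $x$ sends two colors.
This contradicts Claim~\ref{cl:module}.
\end{proof}

To bound the sizes of the parts, we use a classical fact about powers of linear forms.

\begin{fact}\label{fact:powers}
If $\ell_1,\dots,\ell_p$ are nonzero, pairwise non-proportional real linear forms and $m\geq p-1$, then the polynomials $\ell_1^m,\dots,\ell_p^m$ are linearly independent.
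\end{fact}

Indeed, choose vectors $y$ and $z$ so that the numbers $\ell_i(y)$ are nonzero and the ratios $\ell_i(z)/\ell_i(y)$ are distinct.
The coefficients of $1,t,\dots,t^{p-1}$ in the polynomials $\ell_i(y+tz)^m$ form a Vandermonde matrix, up to nonzero scaling of its rows and columns.

\begin{lemma}\label{lem:sizes}
Let $N$ be an obstruction for $\X$ with $d$ parts, and put $a=s^{(s^2+1)d}$.
Then every part of $N$ has fewer than $(s+1)^a$ vertices.
\end{lemma}

\begin{proof}
Suppose that a part $V$ has $m\geq(s+1)^a$ vertices, and note that $m\geq\binom a2s^2\geq as^2$.
Let $\psi$ be as in (O3), let $\sigma$ be the restriction of $\hat\psi$ to $N-V$, and write $\Omega=\Omega(\sigma)$.
We use the notation of Lemma~\ref{lem:theta}.

Call a part of $N-V$ \emph{big} if it has more than $s^2$ vertices, and call $f\in\Omega$ \emph{simple} if it is constant on each big part.
By (O3), there is a simple $f_0$ with $b(f_0,h)\geq2$ for some $h\in\Omega$.
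In each big part $U$, fix a set $S_U$ of $s^2$ vertices.
Let $\Gamma$ be the set of maps in $\Omega$ that are constant on $U\setminus S_U$ for every big $U$.
Then $\Gamma$ contains all simple maps, and $|\Gamma|\leq a$.
The next claim allows us to work with $\Gamma$ in place of $\Omega$.

\begin{claim}\label{cl:simplify}
For every $g\in\Omega$ there is a simple $g^\circ$ with the following property.
For every $h\in\Omega$ there is $h'\in\Gamma$ such that, for all simple $f$,
\[
b(f,h)=b(f,h'),\qquad b(g^\circ,h)\geq b(g,h'),\qquad\theta(f,g^\circ,h)\geq\theta(f,g,h').
\]
\end{claim}

In each big part $U$, choose a set $S'_U\subseteq S_U$ of $s$ vertices on which $g$ is constant.
Let $g^\circ$ take this constant value on all of $U$, and let it agree with $g$ outside the big parts.
Given $h$, let $h'$ agree with $h$ outside the big parts.
On each big part $U$, choose $h'$ constant on $U\setminus S_U$ and such that $h'(S'_U)=h'(U)=h(U)$.

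Vertices in the same part are interchangeable under $\sigma$.
Hence $g^\circ,h'\in\Omega$ and $L_\sigma(f,h)=L_\sigma(f,h')$.
Furthermore, each triple of values that $(f,g^\circ,h)$ takes at a vertex of a big part $U$ is taken by $(f,g,h')$ at a vertex of $S'_U$.
Therefore
\[
L_\sigma(g,h')\subseteq L_\sigma(g^\circ,h)\qquad\text{and}\qquad R(f,g,h')\subseteq R(f,g^\circ,h).
\]
It remains to compare the values of $\theta$, and we may assume that $R(f,g,h')$ contains a triple $(\alpha,\beta,\gamma)$.
By Lemma~\ref{lem:theta}(a) and symmetry, the number of triples with first entry $\alpha$ and last entry $\gamma$ is $\theta(f,g,h')\,b(f,h')$ in $R(f,g,h')$ and $\theta(f,g^\circ,h)\,b(f,h)$ in $R(f,g^\circ,h)$.
The claim follows.

\smallskip
For $f,u\in\Omega$, say that $u$ \emph{covers} $f$ if $\Lambda(f)\neq\emptyset$ and $\theta(f,u,h)=1$ for all $h\in\Lambda(f)$.

\begin{claim}\label{cl:rigid}
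If $u$ covers $f$, then $u\in\Lambda(f)$ and $b(u,h)=1$ for all $h\in\Lambda(f)$.
\end{claim}

For $h\in\Lambda(f)$ we have $\theta(f,u,h)>0$, so $b(f,u)\geq1$ and $b(u,h)\geq1$.
Lemma~\ref{lem:theta}(b), with $u$ in place of $f$ and with $h_1=\dots=h_m=f$, gives
\[
\sum_{h\in\Lambda(f)}b(u,h)\,b(f,h)^m=\sum_{h\in\Lambda(f)}b(f,h)^m,
\]
which proves the claim.

\begin{claim}\label{cl:cover}
Every simple $f$ with $\Lambda(f)\neq\emptyset$ is covered by a simple map.
\end{claim}

By Claim~\ref{cl:simplify}, the set $\Gamma_f=\Gamma\cap\Lambda(f)$ is nonempty.
Apply Lemma~\ref{lem:theta}(b) to a sequence $h_1,\dots,h_m\in\Gamma_f$ in which each element of $\Gamma_f$ appears at least $s^2$ times.
The right-hand side is positive, because of the term $g=f$.
By Lemma~\ref{lem:theta}(a), any value of $\theta$ below $1$ is at most $1-1/s$.
So if $\theta(f,g,h)<1$ for some $h\in\Gamma_f$, then the term of $g$ on the left is at most $s(1-1/s)^{s^2}\leq se^{-s}<1$ times its term on the right.
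This cannot happen for every $g$.
Hence some $g\in\Omega$ satisfies $\theta(f,g,h)=1$ for all $h\in\Gamma_f$.
By Claim~\ref{cl:simplify}, the map $g^\circ$ covers $f$.

\begin{claim}\label{cl:dominate}
Let $f$ and $u$ be simple, with $b(f,u)=1$.
Then there is a simple $g$ such that
\begin{equation}\label{eq:dominate}
b(g,h)\geq\theta(f,g,h)\,b(g,h)\geq b(f,h)\qquad\text{for all }h\in\Omega.
\end{equation}
\end{claim}

Take a variable $y_h$ for each $h\in\Gamma_f$.
Multiplying the identity of Lemma~\ref{lem:theta}(b) by $y_{h_1}\cdots y_{h_m}$ and summing over all $h_1,\dots,h_m\in\Gamma_f$, we get
\[
\sum_{g\in\Omega}b(f,g)\Bigl(\sum_{h\in\Gamma_f}\theta(f,g,h)\,b(g,h)\,y_h\Bigr)^m=\sum_{g\in\Omega}\Bigl(\sum_{h\in\Gamma_f}b(g,h)\,y_h\Bigr)^m.
\]
All these linear forms have coefficients in $\{0,\dots,s\}$, so at most $(s+1)^a\leq m$ of them are distinct.
Let $\ell=\sum_{h\in\Gamma_f}b(f,h)\,y_h$.
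On the right, the forms proportional to $\ell$ contribute a positive multiple of $\ell^m$.
By Fact~\ref{fact:powers}, some form on the left equals $\lambda\ell$ with $\lambda>0$.
That is, some $g_1\in\Omega$ satisfies $\theta(f,g_1,h)\,b(g_1,h)=\lambda\,b(f,h)$ for all $h\in\Gamma_f$.
Taking $h=u$ shows that $\lambda$ is an integer, so $\lambda\geq1$.
By Claim~\ref{cl:simplify}, the map $g=g_1^\circ$ satisfies~\eqref{eq:dominate} for $h\in\Lambda(f)$.
For other $h$ we have $b(f,h)=0$, so the claim follows.

\smallskip
Let $\mathcal C$ be the set of simple maps $f$ such that $b(f,f)\geq1$ and $\max_h b(f,h)\geq2$.
Observe that if $\max_h b(f,h)\geq2$ and a simple $g$ satisfies~\eqref{eq:dominate}, then $g\in\mathcal C$.
Indeed, we have $\max_h b(g,h)\geq2$, and $\theta(f,g,h)>0$ for some $h$, whence $b(g,g)\geq b(f,g)\geq1$.

We check that $\mathcal C$ is nonempty.
By Claim~\ref{cl:cover}, a simple map $u$ covers $f_0$.
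By Claim~\ref{cl:rigid}, we have $b(f_0,u)\geq1$ and $b(u,u)=1$.
If $b(f_0,u)\geq2$, then $u\in\mathcal C$.
Otherwise, Claim~\ref{cl:dominate} applies to $f_0$ and gives an element of $\mathcal C$.

Finally, choose $f\in\mathcal C$ with $\sum_{h\in\Omega}b(f,h)$ maximum, and let $u$ be a simple map that covers $f$.
Since $f\in\Lambda(f)$, Claim~\ref{cl:rigid} gives $b(f,u)=1$.
So some $g\in\mathcal C$ satisfies~\eqref{eq:dominate}.
By the choice of $f$, equality holds throughout~\eqref{eq:dominate} for every $h$.
Thus $g$ covers $f$, and Claim~\ref{cl:rigid} gives $b(f,h)=b(g,h)=1$ for all $h\in\Lambda(f)$.
This contradicts $f\in\mathcal C$.
\end{proof}

The two bounds give our result for general families.

\begin{theorem}\label{thm:general}
For all $s\geq2$ and $k\geq3$ there is $n_0=n_0(s,k)$ with the following property.
If $\X$ is a family of $s$-colored complete graphs, each with at least $3$ and at most $k$ vertices, then every $\X$-extremal graph on $n\geq n_0$ vertices is complete multipartite.
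\end{theorem}

\begin{proof}
If an $n$-vertex $\X$-extremal graph is not complete multipartite, then Lemma~\ref{lem:reduction} gives an obstruction with $n-3$ vertices.
By Lemmas~\ref{lem:parts} and~\ref{lem:sizes}, this bounds $n$ in terms of $s$ and $k$.
\end{proof}

\section{Final remarks and open problems}\label{sec:open}

By Theorem~\ref{thm:main}, finding all $n$-vertex $\M$-extremal graphs amounts to optimizing over the partitions of $n$.
The number of parts is less than the Ramsey number of $\mathbf{k}$, since an extremal graph has a valid coloring.
Moreover, the stability theorem for complete multipartite graphs in~\cite{PSY17} now applies to every large extremal graph.
Our argument does not identify the best partition, and the value of $F(n,\M)$ remains undetermined in general.

The family in Proposition~\ref{prop:example} is not invariant under permutations of the colors.
This suggests asking whether Theorem~\ref{thm:main}(b) survives when several patterns are forbidden at once.

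\begin{problem}
Let $\X$ be a family of colorings of $K_k$ that is invariant under permutations of the colors.
Is every $\X$-extremal graph, of any order, complete multipartite?
\end{problem}

Our bound on $n_0(s,k)$ is doubly exponential in a Ramsey number, whereas the only exception we know has five vertices.

\begin{problem}
Determine the growth of the least integer $n_0(s,k)$ for which Theorem~\ref{thm:general} holds.
\end{problem}

\section*{Appendix}

\begin{proposition}\label{prop:example}
Let the set of colors be $\mathbb{Z}_4$, and let $\X$ consist of the triangles whose three colors add up to $2$ or $3$.
Let $G$ be obtained from $K_{3,2}$ by adding an edge inside the larger part.
Then $G$ is $\X$-extremal and is not complete multipartite.
\end{proposition}

\begin{proof}
The larger part spans exactly one edge, so $G$ is not complete multipartite.
Any colors on two edges of a triangle leave exactly two choices for the third.
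Hence a colored edge extends to a valid triangle in $8$ ways.
The graph $G$ consists of two triangles with a common edge and of two edges lying in no triangle, so $F(G)=4\cdot8^2\cdot4^2=2^{12}$.

By Lemma~\ref{lem:sym}(b), an extremal graph with fewest edges is complete multipartite.
It therefore suffices to show that no complete multipartite graph on five vertices has more than $2^{12}$ valid colorings.
Those with at most two parts have at most six edges, and so at most $2^{12}$ colorings.
Next, $F(K_{3,1,1})=4\cdot8^3=2^{11}$.
In $K_{2,2,1}$ we may color the four edges at the vertex of degree four freely, after which each other edge has two choices.
Thus $F(K_{2,2,1})=4^4\cdot2^4=2^{12}$.

To extend a valid triangle to $K_4$, we need colors $x,y,z$ such that each of $x+y$, $y+z$ and $x+z$ takes one of two prescribed consecutive values.
A system $x+y=\alpha$, $y+z=\beta$, $x+z=\gamma$ has two solutions in $\mathbb{Z}_4$ if $\alpha+\beta+\gamma$ is even, and none otherwise.
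Four of the eight prescribed triples have an even sum, so each of the $32$ valid triangles has $8$ extensions.
Hence $F(K_{2,1,1,1})=32\cdot8^2=2^{11}$.
Finally, the edge that turns $K_{2,1,1,1}$ into $K_5$ has at most two available colors, so $F(K_5)\leq2^{12}$.
\end{proof}

\end{document}
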